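# Constructing and Classifying Supersymmetric Integrable Systems from Jordan Products in Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible integrable systems $U_t=U_{xxx}+6\,U*U_x$ with any finite number of bosonic and fermionic fields, where the product may contain derivatives of any order in a second space variable $y$. Those from which $\partial_y$ cannot be removed form one series and two exceptional systems, and all but one are supersymmetric. On identifying $y$ with $x$, the exceptional systems become the $N=1$ KdV equation and a new $N=3$ equation, $Y_t=Y_{xxx}+6Y_xD_1D_2D_3Y$. For every $M$ we construct $M$ soliton solutions with free fermionic parameters, and prove that they are regular and scatter elastically.

## 1. Introduction

Integrable supersymmetric extensions of the KdV equation have mostly been found one at a time. The $N=1$ equation of Manin, Radul and Mathieu [1] was followed by equations with $N=2$ [2], $N=3$ [3] and $N=4$ [4]. Equations for arbitrary $N$ were proposed in [5], without a proof of integrability.

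Much of the work on their solitons uses the superspace version of Hirota's method [6]. Carstea, Ramani and Grammaticos [7] found two and three soliton solutions of the $N=1$ KdV with no constraint on the fermionic parameters. Liu and Xie [8] recovered these from a superposition formula, and the $N=1$ mKdV was treated in [9]. Recently Delisle and Jaouadi [10] classified $N=1$ bilinear equations of KdV type, for one $\tau$ function, that have unconstrained three soliton solutions.

Sarma [11] looked for larger supersymmetric systems with such solitons. With $D=\partial_\theta+\theta\partial_x$, he obtained the nonlocal system

$$
\begin{aligned}
&\phi_t+\phi_{xxx}+\big[-6(D\phi)\phi D^{-1}\phi-2\phi^3+3\psi D\phi\big]_x=0,\\
&\psi_t+\psi_{xxx}+\big[-6(D\psi)\phi D^{-1}\phi-3\psi D\psi+3\phi_xD\phi\big]_x=0 .
\end{aligned}\tag{1}
$$

It is solved by $\phi=D^2\log(\tau_1/\tau_2)$ and $\psi=D^3\log(\tau_1\tau_2)$ whenever

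$$
\mathbf S(\mathbf D_t+\mathbf D_x^3)\,\tau_j\cdot\tau_j=0\quad(j=1,2),\qquad \mathbf S\mathbf D_x\,\tau_1\cdot\tau_2=0,\tag{2}
$$

where $\mathbf D$ and $\mathbf S$ are the ordinary and super Hirota operators. He inferred integrability from a three soliton solution.

In this paper we take up the same search with no bound on the number of fields or of supersymmetries. We consider all systems

$$
U_t=U_{xxx}+6\,U*U_x,\qquad
(U*U')^l=\sum_{r,s}c^l_{rs}(\partial_{y_1},\partial_{y_2})\,U^r(y_1)U'^s(y_2)\Big|_{y_1=y_2=y}.\tag{3}
$$

Here $U$ consists of finitely many bosonic and fermionic fields of $x,y,t$, and the $c^l_{rs}$ are complex polynomials that respect parity. Equations in one space dimension follow by setting $\partial_y=\partial_x$.

Two earlier results underlie the classification. Svinolupov [12] discovered that integrable multicomponent KdV equations correspond to Jordan algebras, and Sokolov and Shestakov [13] extended his criterion to abstract algebras. Kac and Retakh [14] classified the simple finite Jordan conformal superalgebras. What is new here is the link between these results and supersymmetric KdV equations, the equations that come out of it, and their soliton theory.

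Section 2 presents the systems and states the classification, which is proved in Section 3. Section 4 treats the solitons and returns to (1). Section 5 concludes.

## 2. Supersymmetric Extensions of the KdV

Let $D_\alpha=\partial_{\theta_\alpha}+\theta_\alpha\partial_y$ for $\alpha=1,\dots,N$. For a bosonic superfield $u$ and a fermionic superfield $v$, consider

$$
u_t=u_{xxx}+3\Big(u^2+\sum_\alpha(D_\alpha v)^2-2vv_y\Big)_x,\qquad
v_t=v_{xxx}+6(uv)_x .\tag{4}
$$

This is (3) for the commutative product

$$
\begin{aligned}
(u,v)\circ(u',v')&=\big(uu'+B(v,v'),\ uv'+u'v\big),\\
B(v,v')&=\sum_\alpha D_\alpha v\,D_\alpha v'-vv'_y-v'v_y .
\end{aligned}\tag{5}
$$

It is invariant under the $N$ supersymmetries $\partial_{\theta_\alpha}-\theta_\alpha\partial_y$. For two values of $N$, half of the fields can be eliminated without breaking them.

For $N=1$ the condition $u=Dv$ is preserved by the product, since $D(2vDv)=2(Dv)^2-2vv_y$. With $\Phi=2v$ we get

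$$
\Phi_t=\Phi_{xxx}+3(\Phi D\Phi)_x,\qquad D^2=\partial_y .\tag{6}
$$

For $N=3$ impose

$$
D_\beta D_\gamma v=\mathrm i\,D_\alpha u\qquad\text{for }(\alpha,\beta,\gamma)\text{ cyclic}.\tag{7}
$$

This implies $D_\beta D_\gamma u=\mathrm iD_\alpha v_y$. Both $D_2D_3(uv)$ and $\frac{\mathrm i}{2}D_1\big(u^2+B(v,v)\big)$ are then equal to

$$
\mathrm i\,uD_1u+D_2u\,D_3v-D_3u\,D_2v+\mathrm i\,vD_1v_y ,
$$

so (7) is also preserved by the product. The independent components, taken at $\theta=0$, are four bosons $u$, $b_\alpha=D_\alpha v$ and four fermions $\xi=v$, $\chi_\alpha=D_\alpha u$. They satisfy

$$
\begin{aligned}
u_t&=u_{xxx}+3(u^2+\mathbf b\cdot\mathbf b-2\xi\xi_y)_x, &
\mathbf b_t&=\mathbf b_{xxx}+6(u\mathbf b+\boldsymbol\chi\xi)_x,\\
\xi_t&=\xi_{xxx}+6(u\xi)_x, &
\boldsymbol\chi_t&=\boldsymbol\chi_{xxx}+6(u\boldsymbol\chi+\mathrm i\,\mathbf b\times\boldsymbol\chi+\xi\mathbf b_y)_x .
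\end{aligned}\tag{8}
$$

The bosonic limit is the $2\times2$ matrix KdV equation for $u+\mathbf b\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ denotes the Pauli matrices.

Now set $\partial_y=\partial_x$. Equation (6) becomes the $N=1$ KdV of [1]. The constraint (7) is solved by $u=D_1D_2D_3Y$ and $v=\mathrm iY_x$, and the potential form of (8) is a single equation for an unconstrained fermionic superfield:

$$
Y_t=Y_{xxx}+6\,Y_x\,D_1D_2D_3Y .\tag{9}
$$

With $Y=g/\tau$, it has the bilinear form

$$
(\mathbf D_t-\mathbf D_x^3)\,g\cdot\tau=0,\qquad
2\,\mathbf S_\alpha\,g\cdot\tau+\mathbf S_\beta\mathbf S_\gamma\,\tau\cdot\tau=0 .
$$

Indeed, the last three equations say $D_\alpha Y=-D_\beta D_\gamma\log\tau$. Hence $D_1D_2D_3Y=(\log\tau)_{xx}$, and the first equation becomes (9).

To state the classification we need two definitions. A *higher symmetry* of (3) is a commuting flow $U_s=\partial_x^nU+\cdots$ with $n\ge2$ and $n\ne3$. The dots stand for nonlinear terms that are polynomial, with constant coefficients, in the fields and their $x$ and $y$ derivatives.

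Next, the product in (3) is the same datum as a conformal superalgebra $\mathcal C$. This is the free $\mathbb C[\partial]$-module with basis $E_r$ and $\lambda$-product

$$
E_r{}_\lambda E_s=(-1)^{|r||s|}\sum_l c^l_{rs}(\lambda,-\lambda-\partial)E_l .
$$

Evaluating on exponentials in $y$ shows that a multilinear identity holds for Grassmann-valued fields exactly when its conformal version holds in $\mathcal C$. Isomorphisms correspond to invertible changes of fields $U\mapsto P(\partial_y)U$. Following [12], we call (3) *irreducible* if $\mathcal C$ is simple. This excludes triangular and decoupled systems.

**Theorem 1.** *An irreducible system (3) has a higher symmetry if and only if an invertible change $U\mapsto P(\partial_y)U$ brings it to one of the following:*

- *a system without $y$ derivatives, defined by a simple finite-dimensional Jordan superalgebra;*
- *the system (4), for some $N\ge0$;*
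- *the $N=1$ equation (6);*
- *the $N=3$ system (8).*

*Each of these has commuting local symmetries of all odd orders, a Bäcklund transformation with a free parameter, and a zero curvature representation. The same holds after the reduction $\partial_y=\partial_x$.*

Supersymmetry is not assumed in the theorem. If $\partial_y$ cannot be removed, integrability forces supersymmetry, with the single exception of (4) at $N=0$.

## 3. Integrability

Steps 1 and 2 give a short proof of the criterion of [12, 13] in the form we need, using the symbolic method [15].

**Step 1. The product is commutative.** Write $K$ and $S$ for the right sides of (3) and of the symmetry, so that $K'[S]=S'[K]$. Let $K_r,S_r$ be their polarized parts of degree $r$, evaluated on fields $a_j(y)e^{k_jx}$ with the exponentials dropped. These are polynomials in the $k_j$. Put $g_n=(\sum k_j)^n-\sum k_j^n$. The quadratic terms give

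$$
g_3S_2=g_nK_2,\qquad K_2(1,2)=6(k_2\,a_1*a_2+k_1\,a_2*a_1).
$$

If $n$ is even, setting $k_2=-k_1$ proves commutativity.

If $n$ is odd, then $S_2=\rho K_2$. Here $\rho=g_n/g_3$ is an even symmetric polynomial in the triple $(k_1,k_2,-k_1-k_2)$, and $\rho(0,l)=\frac n3l^{n-3}$. The cubic terms give

$$
g_3S_3=\sum_{\rm cyclic}\big[\rho(k_1+k_2,k_3)-\rho(k_1,k_2)\big]\,K_2(K_2(1,2),3).
$$

At $(k_1,k_2,k_3)=(k,-k,l)$, the left side and two of the three brackets vanish. What remains is

$$
kl\,(l^{n-3}-k^{n-3})\,(a_1*a_2-a_2*a_1)*a_3=0 .
$$

So the submodule $I\subset\mathcal C$ spanned by the coefficients of commutators satisfies $I*\mathcal C=0$. For $b\in I$, the product $a*b=a*b-b*a$ is again a commutator, so $I$ is an ideal. It is proper because the product is not zero, and therefore $I=0$. From now on we write the product as $ab$ or $a\circ b$.

**Step 2. The Jordan identity holds.** Let $(k_1,\dots,k_4)$ be any permutation of $(-1,-5,7,8)$. Then $\sum k_j=9$, and

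$$
g_n=9^n-8^n-7^n-(-5)^n-(-1)^n
$$

equals $-58,\,0,\,-562$ for $n=2,3,4$ and is positive for $n\ge5$. For any two or three of the $k_j$, the corresponding $g_3$ is nonzero.

Let $z_j=\epsilon_j\exp(k_jx+k_j^3t+k_j^ns)$, with commuting parameters satisfying $\epsilon_j^2=0$. Take $\hat U=\sum_JU_J\prod_{j\in J}z_j$, summed over the nonempty proper subsets of $\{1,2,3,4\}$. Solving (3) through third order in the $z_j$ gives

$$
U_i=k_ia_i,\qquad U_{ij}=-2a_ia_j,\qquad
U_{ijl}=\frac{4(k_i+k_j+k_l)\sum_{\rm cyclic}k_l\,(a_ia_j)a_l}{(k_i+k_j)(k_j+k_l)(k_l+k_i)} .
$$

The errors $\mathcal E=\hat U_t-K(\hat U)$ and $\mathcal F=\hat U_s-S(\hat U)$ satisfy

$$
\mathcal E_s-S'[\mathcal E]=\mathcal F_t-K'[\mathcal F].
$$

Now $\mathcal E$ is a multiple of $z_1z_2z_3z_4$, and $\mathcal F$ has no linear terms. Comparing coefficients shows in turn that $\mathcal F$ has no quadratic or cubic terms. The top coefficient then gives $g_n\mathcal E=g_3\mathcal F=0$. Thus $\mathcal E=0$, which means $\sum_JU_JU_{J^c}=0$.

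Let $m$ be the fourth index. Since $g_3=0$ for the four wave numbers, the denominator of $U_{ijl}$ equals $-9k_m(k_i+k_j+k_l)$. The condition therefore becomes

$$
\sum_{l=1}^4k_lT_l=0,\qquad
T_l=\sum_{m\ne l}\Big[(a_ia_j)(a_la_m)-\big((a_ia_j)a_l\big)a_m\Big],
$$

where $\{i,j\}$ is the complement of $\{l,m\}$. Interchanging two wave numbers shows that the $T_l$ are all equal. Since $\sum k_l\neq0$, they vanish. Taking $a_1=a_2=a_3=a$ and $a_4=b$ in $T_4$ gives the Jordan identity $a^2(ba)=(a^2b)a$.

**Step 3. The list.** The theorem of Kac and Retakh [14] states that a simple finite Jordan conformal superalgebra over $\mathbb C$ is a current algebra over a simple finite-dimensional Jordan superalgebra, or one of $J_N$, $JS_1$, $JCK_4$.

Current algebras give the systems without $y$ derivatives. Expanding the $D_\alpha$ in (5) gives the defining product of $J_N$ in [14], written in orthonormal odd coordinates. The product $vDv'+v'Dv$ of (6) is that of $JS_1$.

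The algebra $JCK_4$ is associated with the exceptional Cheng–Kac superconformal algebra, and an embedding of it in $J_3$ is given in [14]. We identify it with the subalgebra (7) as follows.

- The algebra (7) is simple. Its even part is the simple current algebra of $2\times2$ matrices and contains the unit. Because of the term $\boldsymbol\chi\xi$ in (8), every nonzero odd element has a nonzero product with some odd element.
- It is not a current algebra. Write $L_a$ for multiplication by $a$. The operators $[L_a,L_b]$, with $a,b$ bosonic and independent of $y$, rotate $\mathbf b$ and $\boldsymbol\chi$. Their common kernel contains a single fermion $\xi$, whose square $-2\xi\xi_y$ is nonzero. This cannot happen for a product without derivatives.
- It is not $J_2$, whose even part has a proper ideal, the $\theta_1\theta_2$ component of $u$.

Its rank is $(4|4)$, so it is $JCK_4$. This proves that the list is complete.

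**Step 4. Bäcklund transformation.** Assume now that the product is Jordan, and adjoin a unit if necessary. Put $U=W_x$ and

$$
R(W)=W_t-W_{xxx}-3W_x^2 .
$$

We call $\tilde W$ a *$k$-transform* of $W$ if

$$
(W+\tilde W)_x=\tfrac12(k^2-p^2),\qquad p=\tilde W-W.\tag{10}
$$

Equation (10) and the formula (12) below are the Jordan forms of the relations of Wahlquist and Estabrook [16]. Superposition formulae of this kind for other Jordan systems appear in [17].

Denote either side of (10) by $h$, and write $R=R(W)$, $\tilde R=R(\tilde W)$. Then

$$
\tilde R+R=(\tilde W+W)_t-h_{xx}-\tfrac32(h^2+p_x^2),\qquad
\tilde R-R=p_t-p_{xxx}-3hp_x .
$$

Since $h_t=-pp_t$ and $h_{xxx}=-pp_{xxx}-3p_xp_{xx}$, the Jordan identity gives

$$
(\tilde R+R)_x+p\,(\tilde R-R)=\tfrac32\big[p(p^2p_x)-p^2(pp_x)\big]=0 .\tag{11}
$$

**Lemma.** *Let $W,W_1,W_2$ solve $R=0$, where $W_j$ is a $k_j$-transform of $W$. Suppose that $d=W_1-W_2$ is invertible and that $L_d$ is injective. Then*

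$$
W_{12}=W+(k_1^2-k_2^2)\,d^{-1}\tag{12}
$$

*solves $R=0$. It is a $k_2$-transform of $W_1$ and a $k_1$-transform of $W_2$.*

*Proof.* With $P_d=2L_d^2-L_{d^2}$, we use the standard identities [18]

$$
(d^{-1})_x=-P_d^{-1}d_x,\qquad P_d^{-1}1=d^{-2},\qquad P_d^{-1}L_d=L_{d^{-1}} .
$$

Put $p_j=W_j-W$, $\mu=k_1^2-k_2^2$ and $q=\mu d^{-1}$. Subtracting the two relations (10) gives $2d_x=\mu-d(p_1+p_2)$. Hence

$$
2q_x=q(p_1+p_2)-q^2=2qp_1-\mu-q^2 .
$$

Adding $2(W+W_1)_x=k_1^2-p_1^2$ gives $2(W_{12}+W_1)_x=k_2^2-(q-p_1)^2$. The other relation follows by symmetry. Finally, (11) gives $R(W_{12})_x+(W_{12}-W_j)R(W_{12})=0$ for $j=1,2$. The difference of these equations is $d\circ R(W_{12})=0$. ∎

**Step 5. Symmetries and zero curvature.** Treat the components of $W$ as differential indeterminates, with $\partial_t$ defined by $R(W)=0$. Equation (10) reads $2p_x+p^2=k^2-4U$. It has the formal solution $p(k)=k+\sum_{n\ge1}p_nk^{-n}$, where

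$$
p_1=-2U,\qquad p_{n+1}=-\partial_xp_n-\tfrac12\sum_{i+j=n}p_ip_j .
$$

By (11), the series $\tilde R=R(W+p(k))$ satisfies $\tilde R_x+p\tilde R=0$. Its leading coefficient in $k$ must vanish, so $\tilde R=0$.

Apply the Lemma with $k_1=k$ and $k_2=-k+\epsilon$, where $\epsilon^2=0$. It shows that $W+\epsilon G$ is a solution, with

$$
G=2k\big(p(k)-p(-k)\big)^{-1}=1+2\sum_{j\ge1}G_jk^{-2j}.
$$

Each $G_j=\partial_x^{2j-2}U+\cdots$ is a differential polynomial in $U$. Thus $W_s=G_j$ is a symmetry of $R=0$, and $U_s=\partial_xG_j$ is a symmetry of (3).

The commutator of two of these flows is a symmetry with no linear part. Its part of lowest degree is annihilated by the nonzero polynomial $g_3$, so the commutator vanishes.

For the zero curvature representation, let $A$ be the Jordan algebra of fields. We use the Lie algebra $(\mathfrak{sl}_2\otimes A)\oplus\operatorname{Der}A$ of Tits [19], in which

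$$
[X\otimes a,X'\otimes b]=[X,X']\otimes ab+2\operatorname{tr}(XX')[L_a,L_b].
$$

Set

$$
\mathcal X=\begin{pmatrix}0&1\\ \lambda-U&0\end{pmatrix},\qquad
\mathcal T=\begin{pmatrix}-U_x&4\lambda+2U\\ 4\lambda^2-2\lambda U-2U^2-U_{xx}&U_x\end{pmatrix}.
$$

The derivation part of $[\mathcal X,\mathcal T]$ vanishes. The only remaining entry of $\mathcal X_t-\mathcal T_x+[\mathcal X,\mathcal T]$ is the lower left one, $-U_t+U_{xxx}+6UU_x$.

Steps 4 and 5 use only the Jordan identity and the fact that $\partial_x$ and $\partial_t$ are commuting derivations. They therefore remain valid when $\partial_y=\partial_x$. This completes the proof of Theorem 1.

## 4. Soliton Solutions

We work in the algebra (5), which covers (4), (6) and (8) together. Coefficients are analytic in $y\in\mathbb R$ and take values in a complex Grassmann algebra with finitely many generators.

Give each $\theta_\alpha$ weight 1 and each Grassmann generator weight 2. A term of weight $r$ in $u$, or of weight $r+1$ in $v$, is said to have *order* $r$. The order of a product is at least the sum of the orders, and only finitely many orders occur.

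The part of order zero, $(u_0,\boldsymbol\theta\cdot\mathbf b_0)$, is the *body*. We identify it with the matrix $u_0+\mathbf b_0\cdot\boldsymbol\Gamma$, where the $\Gamma_\alpha$ are traceless Hermitian Clifford matrices. Bodies multiply by the symmetrized matrix product.

Powers of one element associate, so for any amplitude $C(y,\theta)$ there is a one soliton solution

$$
U[k,C]=2k^2\,Ce\,(1+Ce)^{-2},\qquad e=\exp(kx+k^3t).
$$

Call $C$ *admissible* if its body is positive semidefinite and $(1+zC)^{-1}$ extends analytically to $z=\infty$. There are two useful families.

**(a)** Any $C$ with positive definite body is invertible, and hence admissible. All its fermionic components are free. There are $2^N$ of them for (4) and four for (8).

**(b)** Let $\eta=ky+\boldsymbol\theta\cdot\boldsymbol\zeta$ and $\sigma=\mathbf n\cdot(\boldsymbol\theta+\boldsymbol\zeta/k)$. Here $\mathbf n$ is a real unit vector and the $\zeta_\alpha$ are free odd parameters. Since $\mathbf n\cdot D\eta=k\sigma$ and $\sigma^2=0$, the elements $C^{(r)}=\frac12\exp(r\eta)(1,\sigma)$ satisfy $C^{(r)}\circ C^{(s)}=C^{(r+s)}$ for all integers $r,s$. Hence $C^{(1)}$ is admissible. For $N=1$ and $\mathbf n=1$ it satisfies $u=Dv$ and gives the usual soliton of the $N=1$ KdV.

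For $M$ solitons, take distinct $k_1,\dots,k_M>0$ and amplitudes $C_1,\dots,C_M$. Put

$$
e_j=\exp(k_jx+k_j^3t),\qquad c_j=C_j\prod_{i\ne j}\frac{k_i-k_j}{k_i+k_j}.
$$

Starting from $W_\emptyset=0$, define for intervals of indices

$$
\begin{aligned}
W_{[j,j]}&=k_j-2k_j(1+c_je_j)^{-1},\\
W_{[i,j]}&=W_{[i+1,j-1]}+(k_i^2-k_j^2)\big(W_{[i,j-1]}-W_{[i+1,j]}\big)^{-1}.
\end{aligned}\tag{13}
$$

**Theorem 2.** *Let $U=\partial_xW_{[1,M]}$.*

*(i) For arbitrary amplitudes, $U$ solves (4), is rational in $e_1,\dots,e_M$, and equals $\sum_j2k_j^2C_je_j+O(e^2)$. If all the $C_j$ satisfy $u=Dv$, or all satisfy (7), then so does $U$. If $\partial_yC_j=k_jC_j$ for all $j$, then $U_y=U_x$.*

*(ii) If the amplitudes are admissible, $U$ is analytic for all real $x,y,t$ and decays exponentially as $|x|\to\infty$. Moreover, there are amplitudes $C_j^\pm$ such that, for each $y$,*

$$
U-\sum_{j=1}^MU[k_j,C_j^\pm]\to0\qquad\text{as }t\to\pm\infty,\text{ uniformly in }x.
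$$

No relation is imposed between the parameters of different solitons. In particular, (9) has regular $M$ soliton solutions with $4M$ free fermionic parameters.

*Proof of (i).* We first work with power series in the $e_j$. The scalar calculation shows that $W_{[j,j]}$ solves $R=0$ and is a $k_j$-transform of $0$. By induction, $W_{[i,j]}$ has constant term $-(k_i+\dots+k_j)$, and the difference inverted in (13) has constant term $k_j-k_i\ne0$. The Lemma therefore applies at every step.

By the linearization of (10), adjoining an index $i$ multiplies the coefficient of $e_j$ by $(k_i+k_j)/(k_i-k_j)$. This gives the stated linear terms.

For rationality, suppose that $d$ has invertible body, and let $b$ be the inverse of that body. Then $c=P_d(b^2)$ differs from $1$ by a nilpotent element, so $c^{-1}$ is a finite geometric series. The fundamental formula $P_c=P_dP_{b^2}P_d$ [18] shows that $d$ is invertible, with

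$$
d^{-1}=P_{b^2}P_dP_{c^{-1}}d .\tag{14}
$$

This is a polynomial in $d$ and $b$. Hence every step of (13) is rational in the $e_j$.

We also have a uniqueness property. For nonnegative integers $n_j$ with $\sum n_j\ge2$,

$$
\Big(\sum n_jk_j\Big)^3>\sum n_jk_j^3 .
$$

A power series solution with no constant term is therefore determined by its linear terms, and its coefficients are Jordan polynomials in them. The last two statements of (i) follow.

*Proof of (ii).* We show that $U$ is analytic on the closed cube $[0,\infty]^M$ in the variables $e_j$, for every real $y$. On this cube, $\partial_x=\sum k_je_j\partial_{e_j}$.

*The corners.* At each corner the $W_{[j,j]}$ are analytic. Assume that this holds for all intervals shorter than $[i,j]$. Let $p$ and $p'$ be the values at the corner of

$$
W_{[i,j-1]}-W_{[i+1,j-1]}\qquad\text{and}\qquad W_{[i+1,j]}-W_{[i+1,j-1]} .
$$

The vector field $\partial_x$ vanishes there, so (10) gives $p^2=k_i^2$ and $p'^2=k_j^2$. The bodies of $p$ and $p'$ are Hermitian. They therefore multiply the length of every vector by $k_i$ and $k_j$ respectively, and their difference is invertible. By (14), $W_{[i,j]}$ is analytic at the corner. Thus $U$ is analytic at every corner, and it vanishes there.

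*The body.* The body of $U$ solves the matrix KdV equation. By uniqueness it is the standard reflectionless solution [20],

$$
2\,\partial_x\sum_{j,l}\big[(1+H\Omega)^{-1}H\big]_{jl},\qquad
H=\operatorname{diag}(k_je_j\bar C_j),\qquad \Omega_{jl}=\frac{2}{k_j+k_l}.
$$

Here $\bar C_j$ is the body of $C_j$, and $j,l$ label blocks. Put $Z=\operatorname{diag}\big((1+e_j\bar C_j)^{-1}\big)$ and $\kappa=\operatorname{diag}(k_j)$. On the cube, $Z$ is analytic and $0\le Z\le1$. Also

$$
(1+H\Omega)^{-1}H=\big(Z+(1-Z)\kappa\Omega\big)^{-1}(1-Z)\kappa .
$$

Choose an orthonormal basis that diagonalizes $Z$ and $\kappa$. The determinant of $Z+(1-Z)\kappa\Omega$ is then a convex combination of the principal minors of $\kappa\Omega$. These are positive, because $\Omega$ is positive definite. So the body is analytic on the cube.

*Higher orders.* Suppose that the parts of $U$ of order less than $r$ are holomorphic near the cube. The part $f$ of order $r$ is meromorphic. It satisfies a linear inhomogeneous system

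$$
f_t=f_{xxx}+\cdots
$$

with holomorphic coefficients, in which the omitted terms contain at most two derivatives of $f$.

Let $f$ have a pole of order $m$ along a hypersurface. At a generic point of it, $f_{xxx}$ has a pole of order $m+3$ unless $\partial_x$ is tangent to the hypersurface. No other term can cancel such a pole. The polar set is therefore invariant under the flow of $\partial_x$.

The polar set is also closed, and every orbit in the cube tends to a corner as $x\to-\infty$. Since $U$ is analytic at the corners, the polar set misses the cube. Induction on $r$ proves that $U$ is analytic on the cube. Exponential decay follows from its vanishing at the corners.

*Scattering.* On the edge where only $e_j$ varies, $U$ is a solution that vanishes at both ends. By uniqueness it has the form $U[k_j,C]$.

Now $\log e_j=k_j(x+k_j^2t)$, and the $k_j^2$ are distinct. As $t\to\pm\infty$, the point $(e_1,\dots,e_M)$ therefore approaches a fixed path of $M$ edges, one in each direction, uniformly in $x$. The amplitudes on these edges are the $C_j^\pm$, and uniform continuity on the cube gives the limit. ∎

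We can now place the system (1) in this picture. Let $p$ be the power series solution of

$$
p_t=p_{xxx}-\tfrac32p^2p_x,\qquad p=4\sum_jk_jC_je_j+O(e^2).
$$

Define series $W_\pm$ with no constant terms by $W_+-W_-=p$ and $(W_++W_-)_x=-\frac12p^2$. Then $R(W_+)=R(W_-)$, and (11) shows that both vanish. By uniqueness, the solutions with amplitudes $C_j$ and $-C_j$ are related by (10) with $k=0$.

Take $N=1$, $\partial_y=\partial_x$ and amplitudes of type (b) with $\mathbf n=1$. Write the fermionic superfields of $W_+$ and $W_-$ as $D\log\tau_1$ and $D\log\tau_2$. After $t\to-t$, the equations $R(W_\pm)=0$ are the first two equations of (2). The relation (10) becomes

$$
D^3\log(\tau_1\tau_2)+D^2\log\frac{\tau_1}{\tau_2}\;D\log\frac{\tau_1}{\tau_2}=0,
$$

which is the third. The unconstrained solutions of [11] thus extend from $M\le3$ to every $M$.

All these solutions satisfy $\psi+\phi D^{-1}\phi=0$, so they test (1) only on that constraint. Away from it, direct substitution gives the exact solution

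$$
\psi=\frac{2\theta}{(x-x_0)^2},\qquad \phi=\theta\zeta\,(x-x_0)^r,\qquad r(r-1)+6=0,
$$

with $\zeta$ an odd constant. Since $r=(1\pm\mathrm i\sqrt{23})/2$, this has a movable branch point, and the full system (1) lacks the Painlevé property. For this reason we established integrability in Section 3 independently of the solitons.

It remains to compare (9) with the known extensions. The $N=3$ equation of [3] contains cubic terms, and its bosonic limit couples a KdV field to three fields of mKdV type. Equation (9) is quadratic, and its bosonic limit is the matrix KdV equation. To our knowledge it has not appeared before.

## 5. Conclusion

We have determined all irreducible systems of the form (3) that possess a higher symmetry. Apart from those without $y$ derivatives, they are the series (4) and the exceptional systems (6) and (8). In one space dimension the exceptional systems give the Manin–Radul–Mathieu equation and its $N=3$ counterpart (9). The series and both exceptional systems have regular, elastically scattering $M$ soliton solutions with free fermionic parameters, for every $M$.

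The classification concerns the class (3) and linear changes of fields. It does not cover equations with cubic terms, such as the $N=2$ equations of [2], or equivalences by nonlocal substitutions after the reduction $\partial_y=\partial_x$. We have also not determined whether (9) is Hamiltonian or has higher local conservation laws.
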